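# Infinitely many sign-changing solutions for a Paneitz-type problem in a pierced domain

Claude

*Autonomous unpublished manuscript*

**Abstract**: We study the critical equation $(-\Delta)^mu=|u|^{\frac{4m}{N-2m}}u$, $N>2m$, with Navier boundary conditions, in a smooth bounded domain with a hole of size $\varepsilon$ and arbitrary shape. We prove that for every *fixed* small $\varepsilon$ there are infinitely many sign-changing solutions, with unbounded energy. No symmetry is assumed. We show that towers of bubbles of any given height exist and are nondegenerate, and we attach to each tower a ring of $n$ further bubbles, for every large $n$. The result covers the biharmonic equation for all $N\ge5$ and Coron's problem for all $N\ge 3$.

**Keywords**: Biharmonic and polyharmonic equations; critical Sobolev exponent; bubble towers; infinitely many solutions; reduction method.

## 1. Introduction and statement of main result

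Let $m\ge1$ and $N>2m$ be integers, $s=N-2m$ and $p=\frac{N+2m}{N-2m}$. Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain containing $0$, and let $\omega\ne\emptyset$ be a smooth bounded open set with connected exterior. We look for solutions of

$$
\begin{cases}(-\Delta)^mu=|u|^{p-1}u&\text{in }\Omega_\varepsilon:=\Omega\setminus\varepsilon\overline\omega,\\ u=\Delta u=\dots=\Delta^{m-1}u=0&\text{on }\partial\Omega_\varepsilon.\end{cases}\tag{1.1}
$$

For $m=2$ the operator is the Paneitz operator of the flat metric.

For $m=1$, Pohozaev's identity rules out nontrivial solutions in strictly star-shaped domains. A positive solution exists in an annulus [13], in a domain with a small hole [5], and in any domain with nontrivial $\mathbb Z_2$-homology [2]. Towers of bubbles with alternating signs around a small hole were found by Musso and Pistoia [15] under a symmetry assumption, and by Ge, Musso and Pistoia [10] without it. Deng and Musso [8] obtained solutions of high energy modelled on the crown solutions of [6].

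For $m=2$, the analogue of [2] is due to Ebobisse and Ould Ahmedou [9]. Alarcón and Pistoia [1] built a one-bubble solution around a small round hole; see [12] for Lane–Emden systems. Chen and Huang [4] proved that, if $\omega$ is a ball, then for every $k$ there is a tower of $k$ bubbles when $\varepsilon<\varepsilon_k$.

In these constructions the size of the hole depends on the number of bubbles, so they guarantee only finitely many solutions in a given domain. Infinitely many solutions are known under symmetry. In particular, Guo, Li, Pistoia and Yan [11] obtained them in annuli, by adding a regular polygon of negative bubbles to the positive radial solution. They describe the existence of infinitely many sign-changing solutions in general domains with nontrivial homology as largely open. We settle this question for domains with a small hole. To our knowledge the result is new for every $m$, including $m=1$.

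The bubbles are the functions

$$
U_{\mu,\xi}(x)=\alpha_N\Big(\frac{\mu}{\mu^2+|x-\xi|^2}\Big)^{s/2},\qquad U=U_{1,0},
$$

where $\alpha_N>0$ is such that $(-\Delta)^mU=U^p$. Let $PU_{\mu,\xi}$ solve $(-\Delta)^mPU_{\mu,\xi}=U_{\mu,\xi}^p$ with the boundary conditions of (1.1). The energy norm is given by $\|\phi\|^2=\int_{\Omega_\varepsilon}\phi(-\Delta)^m\phi$. A solution is *nondegenerate* if the linearized problem has only the zero solution. Given integers $k$ and $n$, put

$$
\delta=\varepsilon^{\frac{s(N-2)}{s+(2k-1)(N-2)}},\qquad\lambda_j=\delta^{\frac{2j-1}{s}},\qquad L=\begin{cases}1,&s\ge2,\\ \log n,&s=1.\end{cases}
$$

**Theorem 1.1.** *For every $k\ge1$ there are $d_1,\dots,d_k>0$ and $\varepsilon_k>0$ such that the following holds for each $\varepsilon\in(0,\varepsilon_k)$.*

*(i) Problem (1.1) has a nondegenerate solution*

$$
u_\varepsilon=\sum_{j=1}^k(-1)^{j-1}PU_{d_j\lambda_j,0}+o(1)\sum_{j=1}^kU_{\lambda_j,0},
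$$

*where $o(1)\to0$ uniformly in $\Omega_\varepsilon$ as $\varepsilon\to0$.*

*(ii) For each $j\in\{1,\dots,k\}$ and every integer $n\ge n_0(k,\varepsilon)$, problem (1.1) has a sign-changing solution*

$$
u_{\varepsilon,n}=u_\varepsilon+(-1)^j\sum_{i=1}^nPU_{\mu_i,\xi_i}+\phi_n .
$$

*As $n\to\infty$ with $\varepsilon$ fixed, $\mu_i\asymp(nL)^{-2}$, $\|\phi_n\|\to0$, and*

$$
\|u_{\varepsilon,n}\|^2=\|u_\varepsilon\|^2+n\int_{\mathbb R^N}U^{p+1}+o(1).
$$

*In particular, (1.1) has infinitely many sign-changing solutions for every $\varepsilon<\varepsilon_1$.*

For $m=2$ and a round hole, the existence statement in (i) is the theorem of [4], and the $\lambda_j$ are the rates used in its proof. We need nondegeneracy and one more term of the expansion, so we give an independent argument.

In (ii), the $j$-th bubble of the tower is viewed as a round sphere, and the $\xi_i$ lie near one of its great circles. The ring ansatz is due to del Pino, Musso, Pacard and Pistoia [6], and its use on a nondegenerate background comes from [11]. Our Fourier analysis of the ring follows Musso and Wei [16]; see also [14]. Rings of exponentially decaying spikes without symmetry were constructed for Schrödinger equations by del Pino, Wei and Yao [7].

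In our problem the interactions have long range, all $n(N+1)$ parameters are free, and the rotations of the sphere are almost degenerate directions. We compute the gradient of the reduced energy, uniformly in $n$, by local Pohozaev identities. We then find a critical point by Ważewski's retraction argument [17]. The rotations are controlled by the first correction to the tower, which tends to $-\infty$ at both poles of the sphere.

Section 2 expands the Green operator. Section 3 states the main steps and deduces Theorem 1.1. The two reductions are carried out in Section 4, and the reduced energy is expanded in Section 5. The Appendix treats the discrete energy of the ring.

## 2. Preliminaries

Write $f(u)=|u|^{p-1}u$ and $F(u)=|u|^{p+1}/(p+1)$. For $1\le l\le m$ let $\Gamma_l$ be the fundamental solution of $(-\Delta)^l$, and let $\Gamma=\Gamma_m=\gamma|x|^{-s}$.

For a smooth bounded domain $D$, let $G_D$ be the Dirichlet Green operator of $-\Delta$, with kernel extended by zero. The kernel of $G_D^l$ lies between $0$ and $\Gamma_l$. The kernel $H_D=\Gamma-G_D^m$ is symmetric, and it is continuous and positive on $D\times D$. For every $z\in\mathbb R^N$, the function $H_D(\cdot,z)$ is polyharmonic in $D$, with $L^1(D)$ norm bounded independently of $z$. Hence it is bounded with all its derivatives on compact subsets of $D$, uniformly in $z$. We put $G=G_{\Omega_\varepsilon}^m$, so that (1.1) reads $u=Gf(u)$ with $u\in C(\overline{\Omega_\varepsilon})$.

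Let $Z_0=x\cdot\nabla U+\frac s2U$ and $Z_l=\partial_lU$. We use the nondegeneracy of the bubble [3]:

$$
Z=\Gamma*(pU^{p-1}Z),\quad|Z|\le CU\qquad\Longleftrightarrow\qquad Z\in\operatorname{span}\{Z_0,\dots,Z_N\}.\tag{2.1}
$$

Let $e=e_{N+1}\in S^N$, and let $\mathrm{st}$ be the stereographic projection sending $e$ to $\infty$ and $-e$ to $0$. It identifies $d\nu=U^{p+1}dx$ with a multiple of the surface measure. The operator $Kg=U^{-1}\Gamma*(U^pg)$ becomes the integral operator on $S^N$ with kernel $\mathrm{const}\,|\zeta-\zeta'|^{-s}$. Thus $K$ is symmetric, compact on $L^1(\nu)$, and compact from $L^N(\nu)$ to $C(S^N)$. For $g\in L^N(\nu)$ we have $U^pg\in L^1\cap L^N(\mathbb R^N)$, so $\Gamma_l*|U^pg|$ is bounded and continuous. Set

$$
M_0(g)=\int U^pg,\qquad M_l(g)=\int\Gamma_lU^pg\quad(1\le l\le m).
$$

The scales satisfy $\lambda_1^s=(\lambda_{j+1}/\lambda_j)^{s/2}=(\varepsilon/\lambda_k)^{N-2}=\delta$. Let $A_j=\{\delta^{1/s}\le|x|<\delta^{-1/s}\}$, with the upper bound omitted for $j=1$ and the lower bound omitted for $j=k$. The sets $\lambda_jA_j$ partition $\mathbb R^N$. For $g\in\mathcal X:=L^N(\nu)^k$ define

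$$
g_l^\sharp(x)=\lambda_l^{-\frac{N+2m}2}(U^pg_l)(x/\lambda_l),\qquad u[g]=\sum_l(-1)^{l-1}Gg_l^\sharp,
$$

$$
T_jg=(-1)^{j-1}\mathbf 1_{A_j}U^{-1}\lambda_j^{s/2}\,u[g](\lambda_j\,\cdot)=:Kg_j-\delta R_j^\varepsilon g .
$$

If $g_j=f(T_jg)$ for all $j$, then $(-1)^{j-1}g_j^\sharp=\mathbf 1_{\lambda_jA_j}f(u[g])$, so $u[g]$ solves (1.1).

Let $\pi_\omega$ be the capacitary potential of $\omega$. It satisfies $\pi_\omega\le C\Gamma_1$, and $\pi_\omega\sim\operatorname{cap}(\omega)\Gamma_1$ at infinity.

**Lemma 2.1.** *Let $\varpi=|x|^{2-N}+|x|^s\in L^1(\nu)$. Then $|R_j^\varepsilon g|\le C\|g\|_{\mathcal X}\min\{\delta^{-1},\varpi\}$. As $\varepsilon\to0$, $R_j^\varepsilon g\to R_j^0g$ pointwise in $\mathbb R^N\setminus\{0\}$, where*

$$
UR_j^0g=\begin{cases}H_\Omega(0,0)M_0(g_1),&j=1\\ M_m(g_{j-1}),&j>1\end{cases}\ \ +\ \ \begin{cases}M_0(g_{j+1})\,\Gamma,&j<k\\ \operatorname{cap}(\omega)\sum_{i=1}^mM_{m+1-i}(g_k)\,\Gamma_i,&j=k.\end{cases}
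$$

*Proof.* Let $\|g\|_{\mathcal X}\le1$. On $\lambda_jA_j$ we have $\Gamma*|g_l^\sharp|\le CU_{\lambda_l,0}\le CU_{\lambda_j,0}$. So $T_jg$ is bounded and $|R^\varepsilon_jg|\le C/\delta$. This suffices outside $A_j$, where $\varpi\ge1/\delta$.

On $A_j$, which eventually contains any given $x\neq0$, write $G=\Gamma-H_\Omega-(G_\Omega^m-G_{\Omega_\varepsilon}^m)$. Apply each piece to $g_l^\sharp$, evaluate at $\lambda_jx$, and multiply by $\lambda_j^{s/2}$. Put $t=\lambda_j/\lambda_l$, so that $t^{s/2}=\delta^{j-l}$, and note that $U\varpi\asymp1+|x|^{2-N}$.

The first piece gives $t^{s/2}(UKg_l)(tx)$, which is $UKg_j$ if $l=j$. If $l<j$, it is $O(\delta^{j-l})$ and equals $\delta^{j-l}(M_m(g_l)+o(1))$. If $l>j$, it is $O(\delta^{l-j}|x|^{-s})$ and equals $\delta^{l-j}(M_0(g_l)\Gamma(x)+o(1))$.

The second piece gives $O((\lambda_j\lambda_l)^{s/2})=O(\delta^{j+l-1})$. Here we use the boundedness of $H_\Omega$ when $\lambda_jx$ is near $0$, and $H_\Omega\le\Gamma$ otherwise. For $j=l=1$ it equals $\delta(H_\Omega(0,0)M_0(g_1)+o(1))$.

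For the third piece, write

$$
G_\Omega^m-G_{\Omega_\varepsilon}^m=\sum_{i=1}^mG_\Omega^{i-1}(G_\Omega-G_{\Omega_\varepsilon})G_{\Omega_\varepsilon}^{m-i}.
$$

The function $h_i=(G_\Omega-G_{\Omega_\varepsilon})G_{\Omega_\varepsilon}^{m-i}g_l^\sharp$ is harmonic in $\Omega_\varepsilon$ and vanishes on $\partial\Omega$. On the hole it equals $G_\Omega G_{\Omega_\varepsilon}^{m-i}g_l^\sharp=O(\lambda_l^{2-2i-s/2})$. Hence $|h_i|\le C\lambda_l^{2-2i-s/2}\varepsilon^{N-2}\Gamma_1$, and the third piece is at most

$$
C\Big(\frac\varepsilon{\lambda_l}\Big)^{N-2}t^{s/2}\sum_{i=1}^m|tx|^{2i-N}\le C\Big(\frac{\varepsilon}{\lambda_{\max(j,l)}}\Big)^{N-2}\delta^{|j-l|}\,(1+|x|^{2-N}).
$$

The coefficient is $O(\delta)$, and it is $o(\delta)$ unless $j=l=k$.

In that case dilate by $1/\lambda_k$. The hole becomes $\varepsilon'\overline\omega$ with $(\varepsilon')^{N-2}=\delta$. Both Green kernels are dominated by $\Gamma_1$ and converge to it away from the origin. Thus the rescaled $h_i$ tends to $M_{m+1-i}(g_k)$ uniformly on the hole. Comparison with $\pi_\omega(\cdot/\varepsilon')$ gives $h_i/\delta\to\operatorname{cap}(\omega)M_{m+1-i}(g_k)\Gamma_1$, dominated by $C\Gamma_1$. Applying the rescaled $G_\Omega^{i-1}$ finishes the proof. ∎

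## 3. Scheme of the proof

The first two propositions are proved in Section 4.

**Proposition 3.1.** *Theorem 1.1(i) holds. Moreover, for each $j$ there are $\bar\mu\asymp\lambda_j$ and $\bar\xi=o(\lambda_j)$ such that, with $\bar U=U_{\bar\mu,\bar\xi}$ and $\Pi=\bar\xi+\bar\mu\,\mathrm{st}$,*

$$
(-1)^{j-1}(u_\varepsilon/\bar U)\circ\Pi=1+\delta w_\varepsilon,\qquad w_\varepsilon\to w\ \text{ in }C^{1,1/2}_{\rm loc}(S^N\setminus\{\pm e\}),
$$

*where $w\le C-C^{-1}\operatorname{dist}(\cdot,\{\pm e\})^{-1}$.*

For the next two statements, fix $\varepsilon$, a nondegenerate solution $u_0$ of (1.1), an open set $\mathcal K\Subset\Omega_\varepsilon$ and $C_0>1$. Put $\eta=1/(nL)$, and let $|i-l|$ denote the distance in $\mathbb Z_n$. A configuration $(\mu_i,\xi_i)_{i\in\mathbb Z_n}$ is *admissible* if

$$
\xi_i\in\mathcal K,\qquad C_0^{-1}<\frac{\mu_i}{\eta^2}<C_0,\qquad C_0^{-1}<\frac{n|\xi_i-\xi_l|}{|i-l|}<C_0\quad(i\ne l).
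$$

We write $U_i=U_{\mu_i,\xi_i}$ and use $q_i=\alpha_N\mu_i^{s/2}=\gamma\int U_i^p$ as a coordinate in place of $\mu_i$. All estimates as $n\to\infty$ are uniform over admissible configurations.

**Proposition 3.2.** *For large $n$ there is a $C^1$ function $I(q,\xi)$ on the admissible set, and for each configuration a function $u=\sum_iPU_i-u_0+\phi$, such that $u$ solves (1.1) whenever $dI(q,\xi)=0$. Moreover $u(\xi_i)>0$, $u\to-u_0$ in measure, $\|\phi\|\to0$, and*

$$
\int|u|^{p+1}=\int|u_0|^{p+1}+n\int U^{p+1}+o(1).
$$

In Section 5 we compare $I$ with the energy of point charges in a field $\psi$,

$$
\mathcal E_\psi(q,\xi)=\sum_iq_i\psi(\xi_i)-\frac12\sum_{i\ne l}\frac{q_iq_l}{|\xi_i-\xi_l|^s}.
$$

**Proposition 3.3.** *For each admissible configuration there are numbers $\tilde q_i=q_i(1+o(1/n))$ and a function $\tilde u_0$, equal to $u_0+o(1)$ in $C^{1,1/2}$ near $\overline{\mathcal K}$, such that*

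$$
\gamma\,dI(q,\xi)[\dot q,\dot\xi]=d\mathcal E_{\tilde u_0}(\tilde q,\xi)\Big[\frac{\tilde q}q\dot q,\dot\xi\Big]+O(\eta^sn^{-4/3})\sum_i\Big(\frac{|\dot q_i|}{q_i}+n|\dot\xi_i|\Big).
$$

*The function $\tilde u_0$ is held fixed in the differential on the right.*

We now describe the corresponding energy on the sphere. Let $\theta_i=2\pi i/n$. For a sequence $x_i=\sum_{-n/2<h\le n/2}\hat x(h)e^{\mathrm ih\theta_i}$, put

$$
\langle x\rangle=\hat x(0),\qquad[h]=\max(1,|h|),\qquad|x|_\sigma^2=\sum_h[h]^{2\sigma}|\hat x(h)|^2 ,
$$

and let $\Lambda$ be the Fourier multiplier $[h]$. Let $S_n=\sum_{l=1}^{n-1}(2\sin\frac{\pi l}n)^{-s}$, so that $S_n\asymp\eta^{-s}$. For a function $v$ on $S^N$, define

$$
E_v(a,\zeta)=\frac1n\sum_i(1+a_i)v(\zeta_i)-\frac1{2nS_n}\sum_{i\ne l}\frac{(1+a_i)(1+a_l)}{|\zeta_i-\zeta_l|^s},\qquad a_i\in\mathbb R,\ \zeta_i\in S^N .
$$

Near the regular polygon we use coordinates $y=(a,b,c)$, with $b_i\in\mathbb R$ and $c_i\in\mathbb R^{N-1}$:

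$$
\zeta_i(y)=\Big(\sqrt{1-|c_i|^2}\,\big(\cos(\theta_i+b_i),\sin(\theta_i+b_i)\big),\,c_i\Big),\qquad\|y\|=|a|_1+|b|_2+|c|_2 .
$$

We write $E_v(y)=E_v(a,\zeta(y))$ and $Y=\{y:\hat b(0)=0,\ \hat c(\pm1)=0\}$. The following lemma is proved in the Appendix. Its constants depend only on $N$ and $m$.

**Lemma 3.4.** *There is $\varrho_0>0$ with the following property. For large $n$, $Y$ is a direct sum of Euclidean spaces $Y_1,\dots,Y_4$, with coordinates $y_1,\dots,y_4$, such that $\max_\iota|y_\iota|\asymp\|y\|$. The first coordinate is $y_1=a-\langle a\rangle$, with the norm $|\cdot|_1$.*

*Let $y,\tilde y\in Y$ have norm at most $\varrho_0$, and let $\|v-1\|_{C^{1,1/2}(S^N)}\le\delta'\le1$. Then:*

*(a) $|dE_v(\tilde y)[\dot a,\dot b,\dot c]|\le C(\|\tilde y\|+\delta')(|\dot a|_0+|\dot b|_0+|\dot c|_0)$.*

*(b) There are vectors $X_\iota=(\dot a,\dot b,\dot c)$, $1\le \iota\le4$, with $|\dot a|_{-1}+|\dot b|_0+|\dot c|_0\le CL$ and*

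$$
dE_v(\tilde y)X_\iota\ge\frac{|y_\iota|}{L_\iota}\Big(\frac{|y_\iota|}C-C\big(\|y\|^2+\|\tilde y-y\|+\delta'\big)\Big),
$$

*where $L_1=L$ and $L_2=L_3=L_4=1$. The vector $X_1$ has $\dot a=\Lambda^2y_1$. For $\iota\ge2$, $X_\iota$ belongs to $Y_\iota$, and its component $\dot a$ is a bounded constant. When $y_\iota\ne0$, the scalar product $(X_\iota,y_\iota)$ is positive for $\iota=2$ and negative for $\iota=3,4$.*

*Proof of Theorem 1.1.* Only (ii) remains. Fix $j$ and put $u_0=(-1)^{j-1}u_\varepsilon$.

*Step 1: the parameters.* Let $\mathcal C=S^1\times\{0\}\subset S^N$. For $Q\in SO(N+1)$, let $\mathcal W(Q)$ and $\mathcal W_\varepsilon(Q)$ be the means of $w$ and $w_\varepsilon$ over $Q\mathcal C$. By Proposition 3.1, $\mathcal W(Q)\to-\infty$ as $Q\mathcal C$ approaches the poles. We can therefore fix a small $d>0$, independent of $\varepsilon$, such that the set $\mathcal O=\{Q:\operatorname{dist}(Q\mathcal C,\pm e)\ge d\}$ satisfies

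$$
\mathcal W_\varepsilon\le\mathcal W_\varepsilon(\mathrm{Id})-1\quad\text{on }\partial\mathcal O\tag{3.1}
$$

for small $\varepsilon$. This set is a compact connected manifold with boundary, since it fibres over $S^{N-2}\times\overline{B^2}$ with fibre $SO(N)$. Put

$$
\varrho=\delta^{2/3},\qquad\mathcal N=\mathcal O\times\{y\in Y:|y_\iota|\le\varrho,\ 1\le\iota\le4\}.
$$

We fix $\varepsilon$ small and then let $n\to\infty$. For $(Q,y)$ near $\mathcal N$, define

$$
\xi_i=\Pi(Q\zeta_i(y)),\qquad q_i=\frac{\alpha_N^2(1+a_i)}{2^sS_n\bar U(\xi_i)},\qquad\mathcal I(Q,y)=\frac{2^s\gamma S_n}{\alpha_N^2\,n}\,I(q,\xi).
$$

Since $|b_i-b_l|+|c_i-c_l|\le C\|y\||i-l|/n$, this configuration is admissible. Here $\mathcal K=\Pi(\{\operatorname{dist}(\cdot,\pm e)>d/4\})$, and $C_0$ does not depend on $n$.

The map $(Q,y)\mapsto(q,\xi)$ is a submersion. Indeed, at $y=0$ the infinitesimal rotations produce exactly the mode $0$ of $b$ and the modes $\pm1$ of $c$, which are the modes missing from $Y$. At nearby $y$ their action changes by $O(\|y\|)$, uniformly in $n$. So it suffices to find a critical point of $\mathcal I$ in $\mathcal N$.

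*Step 2: the differential of $\mathcal I$.* For $x=\Pi\zeta$ and $x'=\Pi\zeta'$ we have

$$
|x-x'|^{-s}=2^s\alpha_N^{-2}\,\bar U(x)\bar U(x')\,|\zeta-\zeta'|^{-s}.
$$

Define $\tilde y=(\tilde a,b,c)$ by $1+\tilde a=(1+a)\tilde q/q$, and let $v=(\tilde u_0/\bar U)\circ\Pi\circ Q$. We cut off $v-1$ near the poles, away from the configuration. Then $\|\tilde y-y\|\le n\max|\tilde a-a|=o(1)$. For large $n$ we also have $\|v-1\|_{C^{1,1/2}}\le C\delta$, with $C$ independent of $\varepsilon$.

Describe a variation of $(Q,y)$ by $\dot a$ and by the velocities $Q\dot\zeta_i$ of the points $Q\zeta_i$. Proposition 3.3 becomes

$$
d\mathcal I[\dot a,\dot\zeta]=dE_v(\tilde y)\Big[\frac{\tilde q}q\dot a,\dot\zeta\Big]+O(n^{-4/3})\big(|\dot a|_0+n|\dot\zeta|_0\big).\tag{3.2}
$$

Integrate (3.2) first along a path in $\mathcal O$ with $y=0$, using the rotation invariance of $E_1$. Then integrate along the segment from $0$ to $y$, using Lemma 3.4(a). This gives

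$$
\big|\mathcal I(Q,y)-\mathcal I(\mathrm{Id},0)-\delta\big(\mathcal W_\varepsilon(Q)-\mathcal W_\varepsilon(\mathrm{Id})\big)\big|\le C\varrho^2+o(1),
$$

with $C$ independent of $\varepsilon$. Since $\varrho^2\ll\delta$, (3.1) implies

$$
\mathcal I(Q,y)<\mathcal I(\mathrm{Id},y')\quad\text{whenever }(Q,y),(\mathrm{Id},y')\in\mathcal N\text{ and }Q\in\partial\mathcal O.\tag{3.3}
$$

*Step 3: the faces $|y_\iota|=\varrho$.* We have $\varrho^2+\delta\ll\varrho$ and $|\dot a|_0\le n|\dot a|_{-1}$. For $\iota\ge2$, Lemma 3.4 and (3.2) therefore give $d\mathcal I(X_\iota)\ge\varrho^2/C-o(1)>0$ on the face $|y_\iota|=\varrho$.

On the face $|y_1|=\varrho$, multiply the component $\dot a$ of $X_1$ by $q/\tilde q$. By Step 1 the resulting variation is induced by a tangent vector $X_1^*$ to $SO(N+1)\times Y$ with the same $\dot a$. It satisfies

$$
d\mathcal I(X_1^*)\ge\frac{\varrho^2}{CL}-O(Ln^{-1/3})>0,\qquad d|y_1|^2(X_1^*)=2\Big\langle\frac q{\tilde q}(\Lambda^2y_1)^2\Big\rangle>0 .
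$$

*Step 4: conclusion.* Suppose that $\mathcal I$ has no critical point in $\mathcal N$. Then at each point of $\mathcal N$ there is a vector $X$ such that

- $d\mathcal I(X)>0$;
- $d|y_\iota|^2(X)>0$ if $|y_\iota|=\varrho$ and $\iota\in\{1,2\}$;
- $d|y_\iota|^2(X)<0$ if $|y_\iota|=\varrho$ and $\iota\in\{3,4\}$.

If the point lies on none of these faces, take the gradient. Otherwise add the vectors of Step 3 for the faces containing the point, giving $X_1^*$ a small positive coefficient. The conditions are convex in $X$ and persist at nearby points. A partition of unity therefore gives a smooth vector field near $\mathcal N$ satisfying them.

Follow its flow from $(\mathrm{Id},y_1,y_2,0,0)$. The orbit leaves $\mathcal N$ in finite time, since $d\mathcal I(X)$ has a positive minimum there. It cannot reach $\partial\mathcal O$, by (3.3), and it cannot reach the faces $\iota=3,4$. So it leaves through the faces $\iota=1,2$. It crosses them transversally, so the exit time is continuous.

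The coordinates $(y_1,y_2)$ of the exit point then define a retraction of $\{|y_1|\le\varrho\}\times\{|y_2|\le\varrho\}$ onto its boundary. This contradicts Brouwer's theorem.

Hence $\mathcal I$ has a critical point, and Proposition 3.2 gives the solution $u_{\varepsilon,n}=(-1)^ju$. It changes sign because $u(\xi_i)>0$, while $u\to-u_0<0$ in measure on $\mathcal K$. ∎

## 4. The finite dimensional reduction

### 4.1. The tower

*Proof of Proposition 3.1.* Operations on $\mathcal X$ are componentwise, and $(\cdot,\cdot)_\nu$ is the pairing of $L^2(\nu)^k$.

*Step 1: the perturbation.* Put $\mathcal S_0(g)=g-f(Kg)$ and

$$
\mathcal S_\varepsilon(g)=g-f(Tg)=:\mathcal S_0(g)+\delta\mathcal G_\varepsilon(g),\qquad\mathcal G_0(g)=f'(Kg)R^0g .
$$

Since $\min(1,\delta\varpi)\to0$ boundedly, Lemma 2.1 shows that $\mathcal S_\varepsilon\to\mathcal S_0$ in $C^1$ on bounded subsets of $\mathcal X$.

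If $\inf Kg>0$, then $|f'(Tg)-f'(Kg)|\le C\delta\varpi$. Suppose also that $g_\varepsilon\to g$ and $h_\varepsilon\to h$ in $\mathcal X$. Dominated convergence gives

$$
\mathcal G_\varepsilon(g_\varepsilon)\to\mathcal G_0(g),\qquad D\mathcal G_\varepsilon(g_\varepsilon)h_\varepsilon\to D\mathcal G_0(g)h\qquad\text{in }L^1(\nu)^k.\tag{4.1}
$$

*Step 2: the limit function.* For $t=(d_j,\sigma_j)_{j\le k}\in(\mathbb R_+\times\mathbb R^N)^k$, let $v_t=(U_{d_j,d_j\sigma_j}/U)_j$ and $g_t=v_t^p$. Then $Kg_t=v_t$ and $\mathcal S_0(g_t)=0$. The formula in Lemma 2.1 shows that $R^0$ is symmetric. With $V_l=(-\Delta)^lU$, the function $\Phi(t)=\frac12(R^0g_t,g_t)_\nu$ equals

$$
C_1d_1^s+C_2\sum_{j<k}\Big(\frac{d_{j+1}}{d_j}\Big)^{s/2}U(\sigma_j)+\frac{\operatorname{cap}(\omega)}{2\,d_k^{N-2}}\sum_{l=0}^{m-1}V_l(\sigma_k)V_{m-1-l}(\sigma_k),
$$

where $C_1,C_2>0$.

The functions $V_0,\dots,V_m$ are radial and positive, and $\nabla^2V_l(0)=-N^{-1}V_{l+1}(0)\,\mathrm{Id}$. So at $\sigma=0$, for every $d$, the $\sigma$-gradient of $\Phi$ vanishes and the $\sigma$-Hessian is negative definite. In the variables $\log d_j$, the function $\Phi(d,0)$ is coercive and has positive definite Hessian. Hence $\Phi$ has a nondegenerate critical point $t^*=(d^*,0)$.

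*Step 3: reduction.* The operator $\mathcal L_t=1-f'(v_t)K$ is Fredholm of index zero on $\mathcal X$ and on $L^1(\nu)^k$. By (2.1) and the smoothing property of $K$, its kernel in both spaces is spanned by the derivatives $\partial_tg_t$. Its range is annihilated by the $\partial_tv_t$, and the matrix $(\partial_tg_t,\partial_tv_t)_\nu$ is positive definite. Therefore

$$
(\varphi,\beta)\mapsto\big(\mathcal L_t\varphi-\beta\cdot\partial_tg_t,\ (\varphi,\partial_tv_t)_\nu\big)\tag{4.2}
$$

is an isomorphism for both spaces. For $t$ near $t^*$, the implicit function theorem gives $(\varphi,\beta)(t)\in\mathcal X\times\mathbb R^{k(N+1)}$, tending to $0$ in $C^1$ as $\varepsilon\to0$, such that

$$
\mathcal S_\varepsilon(g_t+\varphi)=\beta\cdot\partial_tg_t,\qquad(\varphi,\partial_tv_t)_\nu=0 .
$$

The left side of the first equation is $\mathcal L_t\varphi-\mathcal M+\delta\mathcal G_\varepsilon(g_t+\varphi)$, where

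$$
\mathcal M=f(v_t+K\varphi)-f(v_t)-f'(v_t)K\varphi .
$$

Since $\inf v_t>0$, we have $|\mathcal M|+|\partial_t\mathcal M|\le o(1)|K\varphi|$. Inverting (4.2) in $L^1$ gives $\|\varphi\|_{L^1(\nu)}\le C\delta$. Thus $\mathcal M$ and $\partial_t\mathcal M$ are $o(\delta)$ in $L^1(\nu)$. By (4.1),

$$
\delta^{-1}\big(\mathcal S_\varepsilon(g_t+\varphi),\partial_tv_t\big)_\nu\longrightarrow(R^0g_t,\partial_tg_t)_\nu=\nabla\Phi(t)\quad\text{in }C^1 .
$$

So $\beta$ has a zero $t_\varepsilon\to t^*$ at which $D\beta$ is invertible. Put $g_\varepsilon=g_{t_\varepsilon}+\varphi(t_\varepsilon)$ and $u_\varepsilon=u[g_\varepsilon]$. This is a solution of (1.1). It has the stated form, with $d=d^*$, because $g_\varepsilon\to g_{t^*}$ in $\mathcal X$.

*Step 4: nondegeneracy.* Let $\psi=G(f'(u_\varepsilon)\psi)$, and define $h\in\mathcal X$ by $(-1)^{j-1}h_j^\sharp=\mathbf 1_{\lambda_jA_j}f'(u_\varepsilon)\psi$. Then $u[h]=\psi$ and $D\mathcal S_\varepsilon(g_\varepsilon)h=0$.

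At $t=t_\varepsilon$, write $h=\partial_t(g_t+\varphi)\dot t+h'$ with $(h',\partial_tv_t)_\nu=0$. Then

$$
D\mathcal S_\varepsilon(g_\varepsilon)h'+(D\beta\,\dot t)\cdot\partial_tg_t=0 .
$$

Small perturbations of (4.2) are injective, so $h'=0$ and $D\beta\,\dot t=0$. Hence $\dot t=0$ and $\psi=0$.

*Step 5: the correction.* By (4.1) and (4.2), $\varphi(t_\varepsilon)/\delta$ converges in $L^1(\nu)^k$. Hence so does

$$
z_\varepsilon=\delta^{-1}(Tg_\varepsilon-v_{t_\varepsilon})=K\varphi/\delta-R^\varepsilon g_\varepsilon ,
$$

and its limit satisfies

$$
z=-R^0g_{t^*}+K(f'(v_{t^*})z).\tag{4.3}
$$

On compact subsets of $\mathbb R^N\setminus\{0\}$, both $UT_jg_\varepsilon$ and $U(v_{t_\varepsilon})_j$ are bounded solutions of $(-\Delta)^mu=f(u)$. So $U(z_\varepsilon)_j$ solves a linear equation with a bounded potential. Interior estimates upgrade the convergence to $C^{1,1/2}_{\rm loc}$.

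Near each pole, $R_j^0g_{t^*}$ is positive and comparable to $\operatorname{dist}^{-\kappa}$, with $\kappa\in\{s,N-2\}$ and thus $1\le\kappa<N$. The operator $K(f'(v_{t^*})\,\cdot)$ maps functions with such bounds to functions that are $O(\operatorname{dist}^{-\kappa+1/2})$. A high power of it maps $L^1$ to $L^\infty$. Iterating (4.3), we obtain $z_j=-(1+o(1))R_j^0g_{t^*}$ at both poles. The proposition follows with $\bar\mu=\lambda_jd_{j,\varepsilon}$ and $\bar\xi=\bar\mu\,\sigma_{j,\varepsilon}$. ∎

### 4.2. The ring

Here and in Section 5, constants may depend on $\varepsilon,u_0,\mathcal K,C_0$, but not on $n$. Let $B_i=B(\xi_i,\frac1{4C_0n})$ and $\Omega'=\Omega_\varepsilon\setminus\bigcup B_i$. Put

$$
r_i=\eta^2+|x-\xi_i|,\qquad r=\min_ir_i,\qquad\epsilon_n=\frac1{\log n},\qquad W=\epsilon_n+\eta r^{-1/2},
$$

$$
V=\sum_iPU_i-u_0,\qquad\Theta=\sum_i\mathbf 1_{B_i}U_i^{p-1},\qquad\|\phi\|_*=\sup\frac{|\phi|}W .
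$$

Admissibility gives $|\{r<t\}|\le Ct^{N-1}$. As $N\geq3$, the functions $r^{-1/2}$ and $W/\epsilon_n$ are therefore bounded in $L^N$. Recall that $G:L^N\to C(\overline{\Omega_\varepsilon})$ is compact.

We have $U_i\asymp(\eta/r_i)^s$. If $\xi_i$ is the centre nearest to $x$, then $r_l\ge C^{-1}(r+|i-l|/n)$. Summing over $l$ gives

$$
\sum_{l\ne i}U_l\le C\min(1,\epsilon_nr^{-1/2}),
$$

and on $\Omega'$ the same bound holds for the full sum. Also $U_i-PU_i=H_{\Omega_\varepsilon}U_i^p=O(\eta^s)$ on $B_i$. Hence $V=U_i+O(1)$ on $B_i$, and $V\to-u_0$ in measure. With $\mathcal R=f(V)-\sum U_i^p+f(u_0)$, we get

$$
|f'(V)|\le C(1+\Theta),\qquad|\mathcal R|\le C(\Theta+\epsilon_nr^{-1/2}).
$$

Since $\Gamma*U^{p-1}\le C(1+|x|)^{-1}$, we also have

$$
G\Theta\le C\sum_i\frac{\eta^2}{r_i}\le C\Big(\frac{\eta^2}r+\frac{\log n}n\Big)\le CW^2 .\tag{4.4}
$$

As $W\le2$, it follows that

$$
\|G\mathcal R\|_*+\|G((1+\Theta)W)\|_*\le C.\tag{4.5}
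$$

Choose $\chi_0,\dots,\chi_N\in C_c^\infty(B(0,1))$ with $\int\chi_lZ_{l'}$ equal to $1$ if $l=l'$ and to $0$ otherwise. For $\beta=(\beta_{il})\in\mathbb R^{n(N+1)}$, put

$$
\Xi_\beta=\sum_{i,l}\beta_{il}\,\mu_i^{-2m}\chi_l\Big(\frac{x-\xi_i}{\mu_i}\Big),\qquad J_{il}\phi=\int\chi_l(z)\,\phi(\xi_i+\mu_iz)\,dz .
$$

Note that $|\Xi_\beta|\le C|\beta|_\infty\Theta$.

**Lemma 4.1.** *For large $n$, the map*

$$
(\phi,\beta)\mapsto(\psi,J\phi),\qquad \psi=\phi-G(f'(V)\phi+\Xi_\beta),
$$

*is an isomorphism of $C(\overline{\Omega_\varepsilon})\times\mathbb R^{n(N+1)}$, and $\|\phi\|_*+|\beta|_\infty\le C(\|\psi\|_*+|J\phi|_\infty)$.*

*Proof.* The map is a compact perturbation of the identity, so only the estimate needs proof. Suppose that along a sequence $n\to\infty$ we have $\|\phi\|_*+|\beta|_\infty=1$ and $\|\psi\|_*+|J\phi|_\infty\to0$.

*Step 1.* The function $b_n=f'(V)/(1+\Theta)$ is bounded and tends to $f'(u_0)$ in measure. Along a subsequence, $\epsilon_n^{-1}G(b_n\phi)$ converges uniformly to some $\phi_0$. By (4.4),

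$$
|\phi-G(b_n\phi)|\le o(1)W+CW^2 .
$$

Thus $\phi/\epsilon_n\to\phi_0$ in measure, and also weakly in $L^N$. It follows that $\phi_0=G(f'(u_0)\phi_0)$, so $\phi_0=0$ by nondegeneracy. Therefore

$$
|\phi|\le o(1)W+CW^2.\tag{4.6}
$$

*Step 2.* Take any indices $i=i_n$. By interior estimates, along a subsequence $\phi(\xi_i+\mu_iz)\to\phi_1(z)$ locally uniformly and $\beta_{il}\to\beta_l$, where

$$
(-\Delta)^m\phi_1=pU^{p-1}\phi_1+\sum_l\beta_l\chi_l,\qquad\int\chi_l\phi_1=0 .
$$

By (4.6), $|\phi_1|\le C(1+|z|)^{-1}$. By Liouville's theorem, $\phi_1$ is the convolution of $\Gamma$ with the right-hand side, and iteration gives $|\phi_1|\le CU$. Testing this integral equation with $U^{p-1}Z_l$ yields $\beta_l=0$. Then (2.1) and the orthogonality conditions give $\phi_1=0$.

Hence $|\beta|_\infty\to0$, and $\phi/W\to0$ uniformly on $\{r\le M\eta^2\}$ for every $M$. On the complement, (4.6) gives $|\phi|/W\le o(1)+CM^{-1/2}$. For large $M$ this is a contradiction. ∎

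*Proof of Proposition 3.2.* We first solve

$$
u=Gg,\qquad g=f(u)+\Xi_\beta,\qquad J_{il}(u-U_i)=0\quad\text{for all }i,l.\tag{4.7}
$$

For $u=V+\phi$, this is the system of Lemma 4.1 with

$$
\psi=G\big(\mathcal R+f(V+\phi)-f(V)-f'(V)\phi\big),\qquad J_{il}\phi=J_{il}(U_i-V)=O(1).
$$

Put $A=1+(\eta/r)^s$. Then $|V|\le CA$, $W\le(\epsilon_n+\eta^{1/2})A$ and $A^{p-1}\le C(1+\Theta)$. By the homogeneity and continuity of $f'$, for each fixed $M$,

$$
|f'(V+\phi)-f'(V)|\le o(1)(1+\Theta)\qquad\text{if }\|\phi\|_*\le M .
$$

By (4.5), the contraction principle gives, for large fixed $M$, a unique solution in this ball. It satisfies $\|\phi\|_*+|\beta|_\infty\le M/2$. The linearization of (4.7) at this solution is invertible, so $(u,\beta)$ is $C^1$ in $(q,\xi)$.

We have $u=U_i+O(1)$ on $B_i$, while $u$ is bounded on $\Omega'$ and tends to $-u_0$ in measure. Consequently

$$
g=U_i^p+O(1+\Theta)\ \text{ on }B_i,\qquad\mathbf 1_{\Omega'}g\to-f(u_0)\ \text{ in }L^b\text{ for all }b<\infty.\tag{4.8}
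$$

Since $r_i\ge\eta^2$, we also have

$$
U_i^{p-1}\le C\eta^3r_i^{-2m-3/2},\qquad U_i^p\le C\eta^{s+3}r_i^{-N-3/2}.\tag{4.9}
$$

In particular, $\int_{B_i}\Theta$ is $O(\eta^{s+3/2})$ if $s\ge2$ and $O(\eta^2)$ if $s=1$. In both cases

$$
\int_{B_i}(1+\Theta)+\int_{\mathbb R^N\setminus B_i}U_i^p=o(\eta^s/n).\tag{4.10}
$$

Thus $(-\Delta)^m\phi=g-\sum U_i^p+f(u_0)\to0$ in $L^1$. As $\phi$ is bounded, $\|\phi\|\to0$. Moreover $\int_{B_i}|u|^{p+1}=\int U^{p+1}+O(\eta^s)$ and $n\eta^s\to0$, which gives the expansion of $\int|u|^{p+1}$.

Define $I=\frac12\int ug-\int F(u)$. Since $G$ is symmetric, $dI=\int\Xi_\beta\,\dot u$. The constraints in (4.7) say that $\mu_i^{s/2}J_{il}u$ is constant. Differentiating them, we find

$$
dI=-\sum_i\int_{B_i}\Xi_\beta\,\mathcal D_iu,\qquad\mathcal D_i=\dot\xi_i\cdot\nabla+\frac{\dot\mu_i}{\mu_i}\Big((x-\xi_i)\cdot\nabla+\frac s2\Big).\tag{4.11}
$$

On $B(0,1)$ we have $\mu_i^{s/2}u(\xi_i+\mu_iz)=U(z)+o(1)$. After integrating by parts and using the choice of the $\chi_l$, the equation $dI=0$ becomes $(\mathrm{Id}+o(1))(\beta_{il})_l=0$ for each $i$. So $\beta=0$, and $u$ solves (1.1). ∎

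## 5. Expansion of the energy functional

*Proof of Proposition 3.3.* With $g$ as in (4.7), define

$$
\tilde q_i=\gamma\int_{B_i}g,\qquad\psi_i=\Gamma*(\mathbf 1_{B_i}g),\qquad\tilde u_0=\sum_i\psi_i-u=H_{\Omega_\varepsilon}g-\Gamma*(\mathbf 1_{\Omega'}g).
$$

By (4.8) and (4.10), $\tilde q_i=q_i(1+o(1/n))$, $\int_{B_i}|g|\le C\eta^s$, and $g\to-f(u_0)$ in $L^1$. Since $u_0=\Gamma*f(u_0)-H_{\Omega_\varepsilon}f(u_0)$, (4.8) and the $W^{2,b}$ estimates give $\tilde u_0\to u_0$ in $C^{1,1/2}$ near $\overline{\mathcal K}$.

*Step 1: local Pohozaev identities.* Put $\mathfrak e_i=|\dot q_i|/q_i+n|\dot\xi_i|$, and insert $\Xi_\beta=g-f(u)$ in (4.11). Since $\frac s2(p+1)=N$,

$$
f(u)\,\mathcal D_iu=\operatorname{div}\Big(F(u)\Big(\dot\xi_i+\frac{\dot\mu_i}{\mu_i}(x-\xi_i)\Big)\Big).
$$

As $u$ is bounded on $\partial B_i$, the integral of this term over $B_i$ is $O(n^{-N}\mathfrak e_i)$.

Next, $\int_{B_i}g\,\mathcal D_i\psi_i=0$. To see this, symmetrize the absolutely convergent double integral, and use that $\nabla\Gamma$ is odd and $x\cdot\nabla\Gamma=-s\Gamma$. Therefore

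$$
dI=\sum_i\int_{B_i}g\,\mathcal D_i\Big(\tilde u_0-\sum_{l\ne i}\psi_l\Big)+O(n^{-N})\sum_i\mathfrak e_i,\tag{5.1}
$$

and $n^{-N}\le C\eta^sn^{-4/3}$.

*Step 2: reduction to point charges.* From (4.9) we obtain

$$
\int_{B_i}(1+\Theta)r_i\le C\eta^sn^{-7/3},\qquad\int_{B_i}U_i^pr_i\le C\eta^{s+2},\qquad\int_{B_i}U_i^pr_i^2\le C\eta^sn^{-7/2}.
$$

Since $U_i$ is radial about $\xi_i$, (4.8) gives, for every $\Psi\in C^2(\overline{B_i})$,

$$
\Big|\gamma\int_{B_i}g\Psi-\tilde q_i\Psi(\xi_i)\Big|\le C\eta^sn^{-4/3}\sup_{B_i}\big(n^{-1}|\nabla\Psi|+n^{-2}|\nabla^2\Psi|\big).\tag{5.2}
$$

For $l\neq i$, the derivatives of order $\kappa\le2$ of $\mathcal D_i\Gamma(x-z)$ on $B_i\times B_l$ are $O(n^\kappa|\xi_i-\xi_l|^{-s}\mathfrak e_i)$. Moreover $\sum_{l\ne i}\eta^s|\xi_i-\xi_l|^{-s}\le C$. Applying (5.2) in $z$ and then in $x$, we get

$$
\gamma\sum_{l\ne i}\int_{B_i}g\,\mathcal D_i\psi_l=\sum_{l\ne i}\tilde q_i\tilde q_l\,\big(\mathcal D_i|\cdot-\xi_l|^{-s}\big)(\xi_i)+O(\eta^sn^{-4/3}\mathfrak e_i).
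$$

Finally, on $B_i$ we have $|\mathcal D_i\tilde u_0-(\mathcal D_i\tilde u_0)(\xi_i)|\le C(n^{-1/2}|\dot\xi_i|+r_i|\dot q_i|/q_i)$. Hence

$$
\gamma\int_{B_i}g\,\mathcal D_i\tilde u_0=\tilde q_i(\mathcal D_i\tilde u_0)(\xi_i)+O(\eta^sn^{-4/3}\mathfrak e_i).
$$

At the point $\xi_i$ the operator $\mathcal D_i$ equals $\dot\xi_i\cdot\nabla+\dot q_i/q_i$. Substituting these expansions into (5.1) gives the result. ∎

## 6. Appendix

It remains to prove Lemma 3.4. In this section $j$ runs over $0<|j|\le n/2$. Put

$$
t_j=\frac{\pi j}n,\qquad\ell_j=2\sin t_j,\qquad(\tau_jx)_i=x_{i+j},\qquad D_j=\frac{\tau_j-1}{\ell_j},\qquad\kappa_j=\frac{|\ell_j|^{-s}}{S_n},
$$

with $\kappa_j$ halved if $|j|=n/2$. Then

$$
\sum\kappa_j=1,\qquad\kappa_j\asymp L^{-1}|j|^{-s},\qquad\sum\kappa_j(|j|/n)^{1/2}\le C/L.\tag{6.1}
$$

The symbol of $D_j$ is $\mathrm ihe^{\mathrm iht_j}\mathsf S_j$, where $\mathsf S_j=\frac{\sin ht_j}{h\sin t_j}\in[-1,1]$. Uniformly in $n$, the norms $|\cdot|_1$ and $|\cdot|_2$ are algebra norms up to a constant, and $\max|x|\le C|x|_1\asymp|x|_0+|D_1x|_0$.

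Let $\rho$ be the Fourier multiplier

$$
\rho(h)=1\ \text{ if }s\ge2,\qquad\rho(h)=\frac{\log(n/[h])}{\log n}\ \text{ if }s=1 .
$$

It satisfies $(CL)^{-1}\le\rho\le1$ and $\rho(h)|h|/n\le C/L$. It also satisfies $\rho(h')\le C\rho(h)[h-h']^{1/4}$, with $h-h'$ reduced modulo $n$. Since $\sum[h]^{1/4}|\hat x(h)|\le C|x|_1$, Young's inequality gives

$$
|\rho^{-1}(xx')|_0\le C|x|_1\,|\rho^{-1}x'|_0,\qquad|\rho^{-1}x|_0\le C|x|_{1/4}.\tag{6.2}
$$

For $h\ne0$ define

$$
\mathsf A_h=\sum\kappa_j\cos2ht_j,\qquad\mathsf B_h=\sum\kappa_j\mathsf S_j\cos t_j\cos ht_j,
$$

$$
\mathsf C_h=\tfrac12\sum\kappa_j(1+s\cos^2t_j)\mathsf S_j^2,\qquad\mathsf D_h=\tfrac12\Big(h^2\sum\kappa_j\mathsf S_j^2-1\Big),\qquad\mathsf P_h=\frac{s\mathsf B_h^2}{\mathsf C_h}-\mathsf A_h .
$$

For $m=1$ and $N\ge4$, the positivity of the limit of $\mathsf P_h$ is the condition that appears in [16, Theorem 1.1]. We include a direct proof of the bound we need.

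**Lemma 6.1.** *For large $n$ and $h\ne0$:*

*(a) each of $\mathsf A_h$, $\mathsf B_h$, $\mathsf C_h$, $\sum\kappa_j\mathsf S_j\cos ht_j$ and $\sum\kappa_j\mathsf S_j^2$ equals $\rho(h)+O(1/L)$;*

*(b) $\mathsf C_h\ge\rho(h)/C$, and $\mathsf D_h\ge h^2\rho(h)/C$ if $|h|\ge2$;*

*(c) $\mathsf P_h\ge1/(CL)$.*

*Proof.* We may take $h>0$.

(a) This is trivial for $s\ge2$, so let $s=1$. By (6.1) we may replace $\cos t_j$ by $1$. For $|j|\le n/h$, each summand is $\kappa_j(1+O(h|j|/n))$, and these terms add up to $\rho(h)+O(1/L)$. The other terms contribute $O(1/L)$. This follows from Abel summation for $\mathsf A_h$, and from $|\mathsf S_j|\le Cn/(h|j|)$ for the remaining sums.

(b) For $|j|\le n/(2h)$ we have $\mathsf S_j\ge2/\pi$, so $\sum\kappa_j\mathsf S_j^2\ge\rho(h)/C$. This gives the bound on $\mathsf C_h$. As $h^2\rho(h)\ge h^{7/4}/C$, it also gives the bound on $\mathsf D_h$ for $h$ larger than a constant. For bounded $h$, we have $\sum\kappa_j\mathsf S_j^2\to1$, so $\mathsf D_h\to(h^2-1)/2$.

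(c) We use $\mathsf P_h\ge2\mathsf B_h-\mathsf A_h-\mathsf C_h/s$.

Let $s\ge2$. It suffices to consider sequences with $n\to\infty$ and $2\pi h/n\to\vartheta\in[0,\pi]$. Put

$$
\mathsf g(\vartheta)=\Big(\sum_{l\ge1}l^{-s}\Big)^{-1}\sum_{l\ge1}\frac{1-\cos l\vartheta}{l^{s+2}} .
$$

By dominated convergence, $\mathsf A_h\to\mathsf g''$, $\mathsf B_h\to\mathsf g'/\vartheta$ and $\mathsf C_h\to(s+1)\mathsf g/\vartheta^2$, the quotients being extended continuously to $\vartheta=0$.

The function $\mathsf g''$ is a positive multiple of $\int_0^\infty t^{s-1}\sum_le^{-lt}\cos l\vartheta\,dt$. It decreases on $[0,\pi]$, because the Poisson kernel does. Hence

$$
2\vartheta\mathsf g'-\vartheta^2\mathsf g''-2\mathsf g=2\int_0^\vartheta t\,\big(\mathsf g''(t)-\mathsf g''(\vartheta)\big)\,dt\ge0 .
$$

So the limit of $2\mathsf B_h-\mathsf A_h-\mathsf C_h/s$ is at least $(1-1/s)\mathsf g/\vartheta^2$, which has a positive minimum on $[0,\pi]$.

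Let $s=1$, and put

$$
\Upsilon(t)=\frac{\sin^2ht}{2h^2\sin t}=\frac1{2h^2}\sum_{l=1}^h\sin(2l-1)t .
$$

Differentiating the first expression twice, and then summing the second, we obtain

$$
2\mathsf B_h-\mathsf A_h-\mathsf C_h=-\frac1{2S_n}\sum_{i=1}^{n-1}\Upsilon''\Big(\frac{\pi i}n\Big)=\frac1{4h^2S_n}\sum_{l=1}^h(2l-1)^2\cot\frac{(2l-1)\pi}{2n}.
$$

All the cotangents are positive. Those with $2l-1\le h$ are at least $n/(C(2l-1))$. So the right side is at least $n/(CS_n)\ge1/(CL)$. ∎

Let $\mathcal B$ be the real operator with symbol $\mathsf B_h/(\mathrm ih\mathsf C_h)$ for $h\ne0$, and $0$ for $h=0$. Note that $\mathsf B_{n/2}=0$ when $n$ is even. The coordinates in Lemma 3.4 are

$$
y_1=a-\langle a\rangle,\qquad y_2=c-\langle c\rangle,\qquad y_3=b-\mathcal Ba,\qquad y_4=(\langle a\rangle,\langle c\rangle).
$$

Their norms are $|\cdot|_1$, $|\cdot|_2$, $|\cdot|_2$ and the Euclidean norm. By Lemma 6.1, $\mathsf B_h/\mathsf C_h=1+O(1/(L\rho(h)))$ is bounded, so $\max|y_\iota|\asymp\|y\|$.

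**Lemma 6.2.** *We have $dE_1(0)=0$, and the Hessian of $E_1$ at $0$ is given on $Y$ by*

$$
\mathcal Q(y,y)=\sum_{h\ne0}\mathsf P_h|\hat y_1|^2+s\sum_{|h|\ge2}\mathsf D_h|\hat y_2|^2-s\sum_{h\ne0}h^2\mathsf C_h|\hat y_3|^2-\langle a\rangle^2-\frac s2|\langle c\rangle|^2 .
$$

*Proof.* We have $E_1=1+\langle a\rangle-\frac12\sum\kappa_j\langle(1+a)(1+\tau_ja)|D_j\zeta|^{-s}\rangle$. Up to cubic terms,

$$
|D_j\zeta|^{-s}=1-s\cos t_j\,D_jb+\tfrac s2(1+s\cos^2t_j)(D_jb)^2+\tfrac s4(|c|^2+|\tau_jc|^2)-\tfrac s2|D_jc|^2 .
$$

The linear terms of $E_1$ cancel, and

$$
\mathcal Q(y,y)=\sum\kappa_j\Big\langle-a\,\tau_ja+s\cos t_j\,(a+\tau_ja)D_jb-\tfrac s2(1+s\cos^2t_j)(D_jb)^2+\tfrac s2\big(|D_jc|^2-|c|^2\big)\Big\rangle .
$$

By Parseval's identity, a mode $h\ne0$ contributes

$$
-\mathsf A_h|\hat a|^2+2s\mathsf B_h\operatorname{Re}\big(\overline{\hat a}\,\mathrm ih\hat b\big)-sh^2\mathsf C_h|\hat b|^2+s\mathsf D_h|\hat c|^2 .
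$$

Completing the square in $\hat b$ gives the formula. ∎

To control the nonlinear terms, put $z_j=(\tau_ja,D_j\zeta)$ and

$$
\Psi_0(a,Z)=(1+a)|Z|^{-s},\qquad\Psi_1(a,Z)=s(1+a)Z|Z|^{-s-2},
$$

$$
\mathcal P=\sum\kappa_j\Psi_0(z_j),\qquad\mathcal F=\sum\kappa_j\ell_j^{-1}\Psi_1(z_j).
$$

Then

$$
dE_v[\dot a,\dot\zeta]=\big\langle(v(\zeta)-\mathcal P)\,\dot a+(1+a)(\nabla v(\zeta)-\mathcal F)\cdot\dot\zeta\big\rangle.\tag{6.3}
$$

We also allow complex $y$, reading $|Z|^2$ as $Z\cdot Z$ and $|c_i|^2$ as $c_i\cdot c_i$ in these definitions.

**Lemma 6.3.** *There is $\varrho_0>0$, independent of $n$, such that $\mathcal P$ and $\mathcal F$ are holomorphic on the complex ball $\|y\|<2\varrho_0$ and satisfy there*

$$
|\mathcal P|_0\le C,\qquad|\rho^{-1}\mathcal F|_0\le C,\qquad|D_1\mathcal P-\mathcal F\cdot D_1\zeta|_0\le C/L .
$$

*Proof.* The algebra property gives $|\zeta(y)-\zeta(0)|_2\le C\|y\|$, and $D_j\zeta(0)$ consists of unit vectors. So for small $\varrho_0$ we have $|z_j|_1\le C$, and all $z_j$ take values in a fixed compact set near which $\Psi_0$ and $\Psi_1$ are holomorphic. This bounds $\mathcal P$.

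The symbols of $\tau_j-\tau_1$ and $\Lambda^{-1}(D_j-D_1)$ are $O(\min(1,|hj|/n))$. Hence

$$
|z_j-z_1|_0\le C|j|/n,\qquad\max|z_j-z_1|\le C(|j|/n)^{1/2},\qquad\max|\tau_1z_j-z_j|\le Cn^{-1/2}.
$$

Now use Taylor's formula, (6.1), and $\sum\kappa_j\ell_j^{-1}=0$. With errors measured in $|\cdot|_0$, we get

$$
\mathcal F=\Psi_1'(z_1)\sum\kappa_j\ell_j^{-1}z_j+O(1/L),\qquad D_1\mathcal P=\Psi_0'(z_1)\sum\kappa_jD_1z_j+O(1/L).
$$

The operators in these sums have the following symbols:

- $\sum\kappa_j\tau_j$ has symbol $\mathsf A_h$;
- $\sum\kappa_j\ell_j^{-1}\tau_j=\sum\kappa_jD_j$ has symbol $\mathrm ih\sum\kappa_j\mathsf S_j\cos ht_j$;
- $\sum\kappa_j\ell_j^{-1}D_j$ has symbol $-\frac12h^2\sum\kappa_j\mathsf S_j^2$;
- $D_1$ has symbol $\mathrm ih(1+O(|h|/n))$.

Let $\mathsf a$ and $\mathsf z$ have Fourier coefficients $\mathrm ih\rho\hat a$ and $-h^2\rho\hat\zeta$. By Lemma 6.1(a),

$$
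\mathcal F=\Psi_1'(z_1)(\mathsf a,\tfrac12\mathsf z)+O(1/L),\qquad D_1\mathcal P=\Psi_0'(z_1)(\mathsf a,\mathsf z)+O(1/L).
$$

Since $|\Psi_1'(z_1)|_1\le C$, the second estimate follows from (6.2). The third is immediate when $s\ge2$. When $s=1$, it follows from the identity, with $z_1=(a',Z)$,

$$
Z\cdot\Psi_1'(z_1)(\mathsf a,\tfrac12\mathsf z)=\frac{\mathsf a}{|Z|}-(1+a')\frac{Z\cdot\mathsf z}{|Z|^3}=\Psi_0'(z_1)(\mathsf a,\mathsf z).\qquad∎
$$

*Proof of Lemma 3.4.* Part (a) follows from (6.3), Lemma 6.3, the equation $dE_1(0)=0$ and Cauchy's estimates.

For (b), keep $y$ fixed and let $y'=(a',b',c')$ be a variable point. Define

$$
X_2=(0,0,\rho^{-1}\Lambda^2y_2),\qquad X_3=(0,-\rho^{-1}\Lambda^2y_3,0),\qquad X_4=-(\langle a\rangle,0,\langle c\rangle).
$$

By (6.2), (6.3) and Lemma 6.3, on the complex ball,

$$
|dE_1(y')[\dot a,\dot b,\dot c]|\le C\big(|\dot a|_0+|\rho\dot b|_0+|\rho\dot c|_0\big).\tag{6.4}
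$$

For real $y'$, the difference $dE_v-dE_1$ obeys the same bound with an extra factor $\delta'$. Indeed, the sequence $x=\nabla v(\zeta)$ satisfies $|x|_0\le C\delta'$ and $|\tau_jx-x|_0\le C\delta'(|j|/n)^{1/2}$. Summing over dyadic ranges of frequencies gives $|x|_{1/4}\le C\delta'$, and (6.2) applies.

To define $X_1$, let $\dot a=\Lambda^2y_1$, and let $\psi$ be the sequence of mean zero with $D_{-1}\psi=\dot a$. Then $|\psi|_0\le C|y_1|$. With $\zeta=\zeta(y')$, let

$$
T=D_1\zeta-(\zeta\cdot D_1\zeta)\zeta=D_1\zeta+O(1/n),
$$

and let $X'(y')$ be the variation with this $\dot a$ and with $\dot\zeta=\psi T/(1+a')$. Summation by parts in (6.3) gives

$$
dE_v(y')X'(y')=\big\langle\psi\,(D_1\mathcal P-\mathcal F\cdot T)\big\rangle-\big\langle\psi\,\big(D_1(v(\zeta))-\nabla v(\zeta)\cdot T\big)\big\rangle .
$$

The first term is $O(|y_1|/L)$ by Lemma 6.3. For real $y'$, the second is $O(\delta'n^{-1/2}|y_1|)$.

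At $y'=0$ we have $X'(0)=(\dot a,\psi\cos t_1,0)$. Put $\dot b''=\mathcal B\dot a-\psi\cos t_1$ and

$$
X_1(y')=X'(y')+(0,\dot b'',0),
$$

so that $X_1(0)\in Y_1$. The map $\dot a\mapsto\dot b''$ has symbol of size at most $C|h|^{-1}\big((L\rho(h))^{-1}+|h|/n\big)$. Hence $|\rho\dot b''|_0\le C|y_1|/L$, and (6.4) applies to the added vector.

In all four cases, then, the function $y'\mapsto dE_1(y')X_\iota(y')$ is holomorphic and bounded by $C|y_\iota|/L_\iota$ on the ball of radius $2\varrho_0$. By Lemma 6.2 it vanishes at $0$, with differential $\mathcal Q(\cdot,X_\iota(0))$. At real points, replacing $E_1$ by $E_v$ changes it by at most $C\delta'|y_\iota|/L_\iota$. Cauchy's estimates give

$$
dE_v(\tilde y)X_\iota(\tilde y)=\mathcal Q(y,X_\iota(0))+\frac{|y_\iota|}{L_\iota}\,O\big(\|y\|^2+\|\tilde y-y\|+\delta'\big).
$$

By Lemmas 6.1 and 6.2, $\mathcal Q(y,X_\iota(0))\ge|y_\iota|^2/(CL_\iota)$. This proves the inequality in (b) for $X_\iota=X_\iota(\tilde y)$. The remaining properties follow from the definitions and from $1\le\rho^{-1}\le CL$. ∎
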